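# Commutative Aggregation When the Update Rule Is Unknown

Claude

*Autonomous unpublished manuscript*

**Abstract.** Whether aggregation commutes with updating appears to depend on how ambiguous beliefs are updated, a matter on which there is no consensus. I treat the update rule as an unknown. Suppose the experts and the decision-maker have maxmin or dual-self preferences and share an update rule that meets three minimal requirements. A non-dictatorial, regular aggregation rule then commutes with updating if and only if it is a *voting rule* and updating is *full Bayesian*. Bayes' rule itself is a conclusion. I also consider Bayesian experts and a decision-maker whose update rule is entirely unrestricted. I identify all multiple-weight and all piecewise linear rules that can commute, and show that with three or more experts no dual-self rule that can commute satisfies Strong Pareto.

## 1. Introduction

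A decision-maker (DM) who relies on a panel of experts can respond to public news in two ways. She can revise the opinion she formed from their priors, or she can aggregate their posteriors. *Commutativity* asks that the two procedures agree. It has served as a test of collective rationality since Madansky (1964), and weighted averages of probabilities are known to fail it (Genest, 1984).

One may hope that the conflict disappears once the DM perceives ambiguity. The difficulty is that there are many ways to update an ambiguous belief. Yang (2024) handles this by imposing Commutativity only where updating is uncontroversial, and obtains the large family of *dual-self* aggregation rules. The same paper shows that unrestricted Commutativity leaves only dictatorships when conditional preferences are defined by dynamic consistency. This raises a basic question: which aggregation rules commute with *some* update rule, and with which one? The following example suggests that the question can be answered without first settling the debate on updating.

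**Thought Experiment 1** (Two Panels). A well contains oil, contains gas, or is dry. On the first panel, two geologists report $(\frac12,0,\frac12)$ and $(0,1,0)$. On the second, they report $(\frac12,\frac12,0)$ and $(0,\frac12,\frac12)$. A DM who averages obtains $(\frac14,\frac12,\frac14)$ from either panel.

Everyone now learns that the well is not dry. For three of the four geologists only one possibility remains, and the fourth has learned nothing. Their posteriors therefore do not depend on any theory of updating. The average posterior probability of oil is $\frac12$ on the first panel and $\frac14$ on the second. Since the DM held the same prior in both cases, no update rule can deliver both answers.

A DM who perceives ambiguity may distinguish these two panels, so the example does not apply to her directly. I make two contributions that cover her case.

First, I solve for the aggregation rule and the update rule jointly. The experts and the DM have dual-self preferences and share an update rule. I assume that this rule rules out the states excluded by the news and keeps null states null, that it ignores news which was already certain, and that it creates no ambiguity where there was none.

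Theorem 3.2 shows that, dictatorships aside, the commuting pairs are exactly the following.

- The aggregation rule is a vote: the DM prefers an act to a sure payoff exactly when a winning coalition of experts does.
- The update rule is full Bayesian updating.

For maxmin preferences, the only solutions are oligarchies with prior-by-prior updating (Theorem 3.1). In particular, maximum likelihood updating commutes only with dictatorships. The conclusion about voting is stable, with a constant that does not depend on the number of experts (Theorem 3.3).

Second, I return to the setting of Yang (2024), where all experts are Bayesian, and allow the DM any update rule at all. New solutions appear, because the DM may mix a voting rule with its dual in the manner of Hurwicz. These mixtures exhaust the solutions among multiple-weight rules and among piecewise linear rules (Theorems 4.1 and 4.2). Every other solution is a Hurwicz mixture of a mean that respects fractional-linear transformations (Theorem 4.3), and such solutions exist (Proposition 4.1). None of them can give unequal, positive weights to two opposing camps of experts (Theorem 4.4).

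### 1.1 Literature Review

**Commutativity and Opinion Pooling.** With a single aggregate probability and Bayesian updating, Commutativity leads to geometric pooling (Molavi, Tahbaz-Salehi and Jadbabaie, 2018; Dietrich, 2021) or to impossibility results (Genest, 1984; Chambers and Hayashi, 2010). Linear pooling commutes with imaging instead (Gärdenfors, 1982; Leitgeb, 2017), and Thought Experiment 1 belongs to that circle of ideas. Stewart and Ojea Quintana (2018a,b) show that taking the convex hull of the experts' beliefs commutes with conditioning. That observation underlies the easy direction of Theorem 3.1.

The closest paper is Yang (2024), whose framework and regularity conditions I use. Its aggregation rules include those of Crès, Gilboa and Vieille (2011), Hill (2011), and Amarante and Ghossoub (2021). Voting rules are the familiar lattice polynomials (Couceiro and Marichal, 2009), related to the generalized medians of Moulin (1980).

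**Updating under Ambiguity.** Full Bayesian updating is developed by Walley (1991) and axiomatized by Pires (2002). Chandrasekher, Frick, Iijima and Le Yaouanq (2022) treat the dual-self case. Alternatives include maximum likelihood updating (Gilboa and Schmeidler, 1993) and intermediate rules (Cheng, 2022; Kovach, 2021).

The nearest precedent for deriving the update rule is Grove and Halpern (1998). They obtain conditioning on sets of probabilities from seven postulates, among them commutation with arbitrary unions, invariance across state spaces, and path independence. My Axiom 2 is their P4. Here one event in one state space suffices, and the operation with which updating commutes is itself derived. The update rule used in Section 4 extends the treatment of $\alpha$-maxmin preferences by Frick, Iijima and Le Yaouanq (2022).

Section 2 describes the model. Section 3 gives the joint characterization, Section 4 studies Bayesian experts, and Section 5 examines the assumptions. Proofs are in the appendices.

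## 2. Setup

Let $\Omega$ be a finite state space. Fix an event $E$ with $2\le |E|<|\Omega|$. Every result holds for each such event separately. All agents share an affine utility index with range $\mathbb R$, so an Anscombe–Aumann act is identified with its utility vector $f\in\mathbb R^\Omega$. A real number also denotes the corresponding constant vector, and $1_A$ is the indicator of a set $A$.

A functional $U$ is *constant linear* if $U(\theta f+c)=\theta U(f)+c$ for all $\theta\ge0$ and $c\in\mathbb R$. Its *dual* is $U^d(f)=-U(-f)$.

**Definition 2.1.** A *dual-self preference* is a monotone, constant linear functional $U:\mathbb R^\Omega\to\mathbb R$.

The number $U(f)$ is the certainty equivalent of $f$. These are the invariant biseparable preferences of Ghirardato, Maccheroni and Marinacci (2004), which Chandrasekher et al. (2022) represent as games between two selves. They are 1-Lipschitz in the supremum norm.

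I identify a belief $p\in\Delta\Omega$ with the subjective expected utility (SEU) preference $f\mapsto p\cdot f$. A maxmin (MEU) preference is the minimum over a compact convex set of beliefs (Gilboa and Schmeidler, 1989). The symbols $\wedge$ and $\vee$ denote pointwise minimum and maximum.

Let $\mathcal D$ be any class of dual-self preferences that contains all MEU preferences. The set of experts is $N=\{1,\dots,n\}$. An *aggregation rule* is a map $\sigma:\mathcal D^n\to\mathcal D$. It is a *dictatorship* if it always returns the preference of one fixed expert.

**Assumption 1** (Regularity). For all profiles $\mathbf U,\mathbf V$ and acts $f,g$:

1. (Pareto) If $U_i(f)\ge U_i(g)$ for all $i$, then $\sigma(\mathbf U)(f)\ge\sigma(\mathbf U)(g)$.
2. (Monotonicity) If $U_i(f)\ge V_i(f)$ for all $i$, then $\sigma(\mathbf U)(f)\ge\sigma(\mathbf V)(f)$.

The next lemma is due to Yang (2024) for Bayesian experts. Appendix A includes a short proof.

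**Lemma 2.1.** *If $\sigma$ is regular, there is a monotone, constant linear functional $I:\mathbb R^n\to\mathbb R$, the aggregation functional, such that $\sigma(\mathbf U)(f)=I(U_1(f),\dots,U_n(f))$.*

A state is *null* for $U$ if $U(f)$ does not depend on the payoff in that state. The event $E$ is *relevant* for $U$ if, for some $\rho\in(0,1]$,

$$U(f+t1_E)\ge U(f)+\rho t\qquad\text{for all } f \text{ and all } t\ge0. \tag{1}$$

For an MEU preference, this says that every prior gives $E$ positive probability. Let $\mathcal D_E$ be the set of preferences in $\mathcal D$ for which $E$ is relevant. By Lemma 2.1, a regular rule maps $\mathcal D_E^n$ into $\mathcal D_E$.

**Definition 2.2.** An *update rule* is a map $T:\mathcal D_E\to\mathcal D$. The *full Bayesian update* $U^E$ assigns to $f$ the number $c$ that solves $U((f-c)1_E)=0$. The rule $T$ is *full Bayesian* if $TU=U^E$ for all $U\in\mathcal D_E$.

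The solution $c$ exists and is unique by (1). For a belief $p$, the update $p^E$ is given by Bayes' rule. For an MEU preference, $U^E$ is obtained by conditioning every prior.

## 3. Commutative Pairs of Rules

### 3.1 Requirements on Updating

I impose the following conditions on $T$, each for all $U\in\mathcal D_E$.

**Axiom 1** (Null States). A state is null for $TU$ if it lies outside $E$ or is null for $U$.

**Axiom 2** (No News). If every state outside $E$ is null for $U$, then $TU=U$.

**Axiom 3** (No New Ambiguity). If $U$ is SEU, then $TU$ is SEU.

These axioms involve no continuity and no dynamic consistency, and they do not prescribe Bayes' rule. On MEU preferences they hold for the full Bayesian rule, the maximum likelihood rule, and the intermediate rules cited above.

**Axiom 4** (Commutativity). For all $\mathbf U\in\mathcal D_E^n$,
$$T\sigma(U_1,\dots,U_n)=\sigma(TU_1,\dots,TU_n).$$

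A dictatorship commutes with every update rule, so only non-dictatorial rules are of interest.

### 3.2 Characterizations

I begin with maxmin preferences, although the proofs start from the general case.

#### 3.2.1 Maxmin Preferences

The rule $\sigma$ is an *oligarchy* if $I(a)=\min_{i\in S}a_i$ for some nonempty $S\subset N$. The DM then entertains every prior entertained by a member of $S$.

**Theorem 3.1.** *Let $\mathcal D$ be the class of MEU preferences. Suppose $\sigma$ is regular and non-dictatorial, and $T$ satisfies Axioms 1 and 2. Commutativity holds if and only if $\sigma$ is an oligarchy and $T$ is full Bayesian.*

#### 3.2.2 Dual-self Preferences

Let $\mathcal W$ be a family of *winning* coalitions that contains $N$, excludes $\emptyset$, and is closed under supersets. The associated *voting rule* has aggregation functional

$$I_{\mathcal W}(a)=\max_{S\in\mathcal W}\min_{i\in S}a_i .$$

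Thus $I_{\mathcal W}(a)\ge c$ exactly when $\{i:a_i\ge c\}$ is winning. Oligarchies, the median, and all other order statistics are examples.

**Theorem 3.2.** *Suppose $\sigma$ is regular and non-dictatorial, and $T$ satisfies Axioms 1–3. Commutativity holds if and only if $\sigma$ is a voting rule and $T$ is full Bayesian.*

As a result on aggregation, the theorem says that no choice of update rule allows the DM to trade one expert's evaluation against another's. As a result on updating, it says that commuting with a single non-dictatorial regular rule forces full Bayesian updating on the whole domain.

**Sketch of the Proof.** Split the experts into two camps, and let $B(x,y)$ be the aggregate evaluation when the camps report $x$ and $y$. Constant linearity gives $B(B(x,z),B(z,y))=B(x,y)$ when $z$ is the midpoint of $x$ and $y$. If $B$ strikes a strict compromise, only the midpoint has this property. Commutativity then makes $T$ preserve midpoints, which Thought Experiment 1 rules out. Hence $\sigma$ is a voting rule.

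Every non-dictatorial voting rule contains the minimum, the maximum, or the median of three. Each case reduces to an update rule that preserves minima. Such a rule is monotone, and comparisons with polytopes of beliefs show that it is full Bayesian.

#### 3.2.3 Approximate Commutativity

Define the *gap* of $(\sigma,T)$ as the supremum of $|T\sigma(\mathbf U)(f)-\sigma(TU_1,\dots,TU_n)(f)|$ over $\mathbf U\in\mathcal D_E^n$ and $f\in[0,1]^\Omega$.

**Theorem 3.3.** *Suppose $\sigma$ is regular, $T$ satisfies Axioms 1 and 2, and the gap is $\varepsilon$. There is a voting rule such that*
$$|I(a)-I_{\mathcal W}(a)|\le24\,\varepsilon\,(\max_i a_i-\min_i a_i)\qquad\text{for all }a\in\mathbb R^n.$$

## 4. Bayesian Experts and Unrestricted Updating

Suppose now that each expert reports a belief $\mu_i$ and updates it by Bayes' rule. Write $\boldsymbol\mu\cdot f=(\mu_i\cdot f)_{i\in N}$. A *dual-self rule* has the form

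$$U_{\boldsymbol\mu}(f)=I(\boldsymbol\mu\cdot f),$$

where $I$ is monotone and constant linear. By Theorem 3.3 of Yang (2024), these are exactly the regular rules that satisfy the Weak Commutativity axiom of that paper.

**Definition 4.1.** A dual-self rule is *updatable* if there is a map $T$ such that $TU_{\boldsymbol\mu}=U_{\boldsymbol\mu^E}$ whenever every $\mu_i(E)$ is positive. Here $\boldsymbol\mu^E=(\mu_1^E,\dots,\mu_n^E)$.

No axiom is imposed on $T$, which may be tailored to the aggregation rule. Equivalently, the rule is updatable if $U_{\boldsymbol\mu}=U_{\boldsymbol\nu}$ implies $U_{\boldsymbol\mu^E}=U_{\boldsymbol\nu^E}$. In words, the DM's prior preference contains all that she needs to know about the panel.

### 4.1 Hurwicz Mixtures

A *multiple-weight rule* has $I(a)=\min_{\lambda\in\Lambda}\lambda\cdot a$ for a compact convex set $\Lambda\subset\Delta N$.

**Theorem 4.1.** *A multiple-weight rule is updatable if and only if it is an oligarchy or*
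$$I(a)=\alpha\min\{a_i,a_j\}+(1-\alpha)\max\{a_i,a_j\}$$
*for two experts $i,j$ and some $\alpha\in(\frac12,1)$.*

The second case has a general form. For $P:\mathbb R^n\to\mathbb R$ and $\alpha,\beta\in(\frac12,1]$, the corresponding *Hurwicz mixture* of $P$ is

$$I(a)=\begin{cases}\alpha P(a)+(1-\alpha)P^d(a)&\text{if }P(a)\le P^d(a),\\ \beta P(a)+(1-\beta)P^d(a)&\text{if }P(a)\ge P^d(a).\end{cases}\tag{2}$$

Call a rule *piecewise linear* if $\mathbb R^n$ is a finite union of polyhedral cones on each of which $I$ is linear. This covers Choquet integrals and all dual-self representations with finitely many weights.

**Theorem 4.2.** *A piecewise linear dual-self rule is updatable if and only if $I$ is a Hurwicz mixture of a voting rule.*

To update, the DM removes the Hurwicz weights, applies full Bayesian updating, and restores the weights. The first operation is possible because $\alpha$ and $\beta$ differ from $\frac12$.

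A profile is *collinear* if its beliefs lie on a line. This is the case when the experts agree about two competing models and differ only in the probabilities they assign to them.

**Definition 4.2.** A *projective mean* is a continuous function $P:\mathbb R^n\to\mathbb R$ such that $\min_i a_i\le P(a)\le\max_i a_i$ and
$$P(\varphi(a_1),\dots,\varphi(a_n))=\varphi(P(a))$$
for every increasing fractional-linear map $\varphi$ with no pole in $[\min_i a_i,\max_i a_i]$.

**Theorem 4.3.** *A dual-self rule is updatable on collinear profiles if and only if $I$ is a Hurwicz mixture of a projective mean. In particular, every updatable dual-self rule has this form.*

**Sketch of the Proof.** Along a line of beliefs, the DM's preference records two numbers, a center $m$ and a signed half-width $s$. Conditioning acts on the line by fractional-linear maps, and updatability makes these maps act on $(m,s)$. In the spirit of Lie's study of local group actions, I compute the generator of this action:
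$$m'=m^2+\kappa s^2,\qquad s'=2ms.$$
Negative values of $\kappa$ occur for non-monotone summaries such as the Cauchy maximum likelihood estimator (McCullagh, 1996). Monotonicity of $I$ forces $\kappa\ge1$, and $m-\sqrt\kappa\,s$ is then a projective mean.

### 4.2 An Updatable Rule That Is Not Based on Voting

Let $n=3$. For $u,v\ge0$, put $\zeta(u,v)=uv/(2u+3v)$, with $\zeta(0,0)=0$. Define

$$P(a)=\min\{a_2,a_3\}-\zeta\big((a_2-a_1)^+,(a_3-a_2)^+\big).\tag{3}$$

**Proposition 4.1.** *The functional $I=\frac23P+\frac13P^d$ defines an updatable dual-self rule that is not piecewise linear.*

Projective means therefore cannot be replaced by voting rules in Theorem 4.3.

### 4.3 An Impossibility Result

A rule satisfies *Strong Pareto* if $U_{\boldsymbol\mu}(f)>U_{\boldsymbol\mu}(g)$ whenever all experts weakly prefer $f$ to $g$ and at least one does so strictly.

**Theorem 4.4.** *Consider an updatable dual-self rule.*

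1. *Fix $S\subset N$. On the profiles where the members of $S$ report $p$ and the others report $q$, the DM's preference is always $p$, is always $q$, or is always $\gamma(p\vee q)+(1-\gamma)(p\wedge q)$ for a constant $\gamma$.*
2. *If $n\ge3$, the rule violates Strong Pareto.*

Suppose ninety-nine experts hold one belief and a single expert holds another. The DM must either ignore one side completely or be unaffected when the two sides exchange their reports. This is so however she updates.

## 5. Discussion

The preservation of null states cannot be dropped from Theorems 3.1 and 3.2. Fix $\omega\in E$, and let $TU(f)$ be the value under $U$ of the act that pays $f$ on $E$ and $f(\omega)$ elsewhere. This form of imaging satisfies the remaining requirements on updating and commutes with every regular rule.

Both constant linearity and Monotonicity are needed for the impossibility in Theorem 4.4.

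- **Constant linearity.** The rule $U_{\boldsymbol\mu}(f)=-\log\big(\frac1n\sum_i e^{-\mu_i\cdot f}\big)$ is regular and satisfies Strong Pareto. Distinct exponentials are linearly independent, so the preference reveals all the reports up to order. It can therefore be updated.
- **Monotonicity.** Let the DM's set of priors be the convex hull of the reports, contracted halfway toward its centroid, in the spirit of Gajdos, Hayashi, Tallon and Vergnaud (2008). This set lies in the relative interior of the hull, so Strong Pareto holds. It also reveals the hull, which determines the hull of the posteriors.

Two questions remain open. I do not know what replaces Theorem 3.2 when Monotonicity or constant linearity is dropped. In addition, the condition in Theorem 4.3 is exact on collinear profiles and necessary on the full domain. Outside the cases of Theorems 4.1 and 4.2, I do not characterize when it is also sufficient on the full domain.

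## Appendix A. Proofs for Sections 2 and 3

Label the states so that $1,2\in E$ and $3\notin E$. A triple denotes a belief supported on these states, and $\delta_\omega$ is the point mass at $\omega$.

Axiom 1 has two consequences that I use repeatedly. First, $\min_E f\le TU(f)\le\max_E f$. Second, if $\omega$ is the only state of $E$ in the support of $p$, then $Tp=\delta_\omega$.

### Step 1: The Aggregation Functional

*Proof of Lemma 2.1.* Fix a state $\omega$ and numbers $x<y$. For $a\in[x,y]^n$, let $I_{\omega,x,y}(a)$ be the DM's evaluation of the bet paying $y$ at $\omega$ and $x$ elsewhere, at a profile where the experts evaluate this bet at $a$. Such profiles exist, and by Monotonicity the choice among them does not matter.

Suppose $f$ attains its maximum $y$ at $\omega$ and its minimum $x<y$ at $\omega'$. Given $\mathbf U$, choose beliefs supported on $\{\omega,\omega'\}$ that evaluate $f$ as the $U_i$ do. Monotonicity lets me replace $\mathbf U$ by these beliefs, and Pareto then lets me replace $f$ by the bet. Hence

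$$\sigma(\mathbf U)(f)=I_{\omega,x,y}(U_1(f),\dots,U_n(f)).\tag{4}$$

For beliefs supported on $\{\omega,\omega'\}$, Pareto also allows the payoff of the bet at a third state $\omega''$ to be changed to any $y'\ge y$ or any $x'\le x$. Applying (4) to the changed act gives
$$I_{\omega,x,y}=I_{\omega'',x,y'}=I_{\omega,x',y}\quad\text{on }[x,y]^n.$$
All these functions are therefore restrictions of a single function $I$. It is monotone by Monotonicity, and constant linear because every $\sigma(\mathbf U)$ is. ∎

### Step 2: Voting

*Proof of Theorem 3.3.* Fix $S\subset N$ and put $\gamma=I(1_S)$. Let $B(x,y)$ be the value of $I$ at the vector equal to $x$ on $S$ and $y$ elsewhere. For $x\ge y$, we have $B(x,y)=\gamma x+(1-\gamma)y$.

Let $z=(x+y)/2$ and $w=(y-x)/2$, where $x,y$ are arbitrary. Then $B(x,z)=x+B(0,w)$ and $B(z,y)=z+B(0,w)$. Constant linearity gives

$$B(B(x,z),B(z,y))=B(x,z)+B(0,w)=x+2B(0,w)=B(x,y).\tag{5}$$

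Applied pointwise, $B$ maps pairs in $\mathcal D_E$ to $\mathcal D_E$. Let $h(U)=TU(1_{\{1\}})$. By the definition of the gap,

$$|h(B(U,V))-B(h(U),h(V))|\le\varepsilon.\tag{6}$$

The belief $r=(\frac14,\frac12,\frac14)$ is the midpoint of each of the pairs
$$(p,q)=\big((\tfrac12,0,\tfrac12),(0,1,0)\big),\qquad (p,q)=\big((\tfrac12,\tfrac12,0),(0,\tfrac12,\tfrac12)\big).$$
By Axioms 1 and 2, $(h(p),h(q))$ equals $(1,0)$ for the first pair and $(\frac12,0)$ for the second. By (5), $B(B(p,r),B(r,q))=B(p,q)$ as preferences.

Apply $h$ to both sides and use (6) together with the Lipschitz property of $B$. Writing $\Phi(x,z)=B(B(x,z),B(z,0))$, we obtain

$$|\Phi(x,h(r))-\gamma x|\le3\varepsilon\qquad\text{for }x\in\{1,\tfrac12\}.$$

The function $\Phi$ is nondecreasing in $z$, and for $0\le z\le x$,
$$\Phi(x,z)=\gamma x+2\gamma(1-\gamma)(z-x/2).$$
If $h(r)\le\frac38$, take $x=1$. Otherwise take $x=\frac12$. In both cases $\gamma(1-\gamma)/4\le3\varepsilon$. Hence $\min\{\gamma,1-\gamma\}\le24\varepsilon$.

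Let $\mathcal W=\{S:I(1_S)>\frac12\}$, which is a family of winning coalitions because $I$ is monotone. Given $a$, put $c=I_{\mathcal W}(a)$ and $R=\max_i a_i-\min_i a_i$. The coalition $S=\{i:a_i\ge c\}$ is winning, the coalition $S'=\{i:a_i>c\}$ is not, and
$$c-R+R1_S\le a\le c+R1_{S'}.$$
Applying $I$ gives $c-24\varepsilon R\le I(a)\le c+24\varepsilon R$. ∎

In particular, under Commutativity the gap is zero and $\sigma$ is a voting rule.

### Step 3: Update Rules That Preserve Minima

For $\rho\in(0,1]$, define the MEU preference

$$L_\rho(k)=\min\{p\cdot k:p(E)\ge\rho\}=\rho\min_E k+(1-\rho)\min_\Omega k.$$

Every act satisfies $k\ge\min_\Omega k+(\min_E k-\min_\Omega k)1_E$. Thus (1) implies

$$U(f+k)\ge U(f)+L_\rho(k).\tag{7}$$

If (1) holds for $\rho$, it also holds for every smaller positive number.

**Lemma A.1.** *Let $\mathcal C$ be a class of dual-self preferences for which $E$ is relevant. Suppose $\mathcal C$ contains all beliefs with $p(E)>0$ and is closed under $\wedge$. Let $T$ map $\mathcal C$ to dual-self preferences, satisfy Axioms 1 and 2, and obey $T(U\wedge V)=TU\wedge TV$. If $Tp$ is concave for every belief $p\in\mathcal C$, then $TU=U^E$ for all $U\in\mathcal C$.*

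*Proof.* If $U\le V$, then $U=U\wedge V$, so $TU\le TV$. Thus $T$ is monotone.

**Part 1: Bayes' rule.** Let $0<p(E)<1$ and $c<p^E\cdot f$. Choose $\omega\in E$ with $p(\omega)>0$ and $f(\omega)>c$. For small $\eta>0$, the belief $p$ is a convex combination of

$$q=\frac{p1_E-\eta\delta_\omega}{p(E)-\eta}\qquad\text{and}\qquad r=\frac{p1_{E^c}+\eta\delta_\omega}{1-p(E)+\eta},$$

and $q\cdot f>c$. We have $Tq=q$ by Axiom 2 and $Tr=\delta_\omega$ by Axiom 1. Since $p\ge q\wedge r$, it follows that $Tp(f)>c$. Therefore $Tp\ge p^E$.

Concavity gives $Tp(f)\le-Tp(-f)\le p^E\cdot f$, so $Tp=p^E$. The case $p(E)=1$ is covered by Axiom 2.

For the next two parts, fix $f$. Given $c\le\max_E f$ and $\rho$, put
$$g=(f-c)1_E,\qquad K=\{p\in\Delta\Omega:p(E)\ge\rho,\ p\cdot g\ge0\},\qquad V(k)=\min_{p\in K}p\cdot k.$$
The set $K$ is a nonempty polytope. So $V$ is the minimum of finitely many beliefs, each satisfying $p^E\cdot f\ge c$. Part 1 gives

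$$V\in\mathcal C\quad\text{and}\quad TV(f)\ge c.\tag{8}$$

**Part 2: $TU\ge U^E$.** Take $c=U^E(f)$, so that $U(g)=0$, and take $\rho$ as in (1). By (7), for every act $k$ and every $\theta\ge0$,
$$U(k)\ge U(\theta g)+L_\rho(k-\theta g)=L_\rho(k-\theta g).$$
By linear programming duality, the supremum of the right side over $\theta\ge0$ is $V(k)$. Hence $U\ge V$, and (8) gives $TU(f)\ge c$.

**Part 3: $TU\le U^E$.** Suppose instead that $U^E(f)<c<TU(f)$ for some $c$. Then $U(g)<0$ and $\min_E f<c<\max_E f$. So there is a full-support belief $p_0$ with $p_0\cdot g=0$. Take $\rho<p_0(E)$ and put $F=U\wedge V$.

I claim that $F(k)<p_0\cdot k$ for every nonconstant $k$. Since $p_0\in K$, we have $V(k)\le p_0\cdot k$. Suppose equality holds, so that $p_0$ minimizes $p\cdot k$ over $K$. The only inequality constraint that binds at $p_0$ is $p\cdot g\ge0$. Hence $k=\theta g+b$ for a constant $b$ and some $\theta\ge0$, and $\theta>0$ because $k$ is nonconstant. Then $U(k)=\theta U(g)+b<b=p_0\cdot k$. This proves the claim.

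It follows that $F$ is bounded above by a negative number on the compact set $\{k:p_0\cdot k=0,\ \|k\|=1\}$. By constant linearity, $F\le p$ for every belief $p$ sufficiently close to $p_0$. Choose such a $p$ with full support and $p\cdot g<0$. Using (8),
$$c\le\min\{TU(f),TV(f)\}=TF(f)\le Tp(f)=p^E\cdot f<c,$$
a contradiction. ∎

### Step 4: The "Only If" Side

*Theorem 3.2.* By Step 2, $I=I_{\mathcal W}$. Axiom 3 supplies the concavity required in Lemma A.1. There are three cases, following the classical trichotomy for monotone Boolean functions (Post, 1941).

**Case 1: Some $S$ and its complement are both losing.** Assigning $U$ to $S$ and $V$ to its complement yields $U\wedge V$. So $\mathcal D_E$ is closed under $\wedge$, and Commutativity says that $T$ preserves $\wedge$. Lemma A.1 applies.

**Case 2: Some $S$ and its complement are both winning.** The same assignment yields $U\vee V$. Apply Lemma A.1 to the class $\{U^d:U\in\mathcal D_E\}$ and the map $U\mapsto(T(U^d))^d$. Duality exchanges $\vee$ and $\wedge$, fixes beliefs, and preserves null states and relevance. It also commutes with full Bayesian updating. Hence $T$ is full Bayesian.

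**Case 3: Exactly one of each coalition and its complement is winning.** A minimal winning coalition has at least two members, since otherwise $\sigma$ is a dictatorship. Split it into nonempty parts $S_1,S_2$, and let $S_3$ be its complement. Each $S_j$ is losing, so the union of any two is winning. Assigning one preference to each part therefore yields their pointwise median. Thus $\mathcal D_E$ is closed under medians, and $T$ preserves them.

For $\omega\in E$, we have $L_\rho\le L_1\le\delta_\omega$, so $L_1=\operatorname{med}(L_\rho,L_1,\delta_\omega)$. By Axiom 2, $T$ fixes $L_1$ and $\delta_\omega$. Choosing $\omega$ to maximize $f$ on $E$ gives
$$\min_E f=\operatorname{med}\big(TL_\rho(f),\min_E f,\max_E f\big)=TL_\rho(f).$$
So $TL_\rho=L_1$, which lies below every updated preference.

Given $U,V\in\mathcal D_E$, inequality (7) provides $\rho$ with $U,V\ge L_\rho$. Then $U\wedge V=\operatorname{med}(U,V,L_\rho)$ belongs to $\mathcal D_E$, and
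$$T(U\wedge V)=\operatorname{med}(TU,TV,L_1)=TU\wedge TV.$$
Lemma A.1 applies again. ∎

*Theorem 3.1.* Step 2 does not use Axiom 3, so again $I=I_{\mathcal W}$. Take $S,S'\in\mathcal W$. Let expert $i$ give probability $\frac121_S(i)$ to state 1, probability $\frac121_{S'}(i)$ to state 2, and the rest to state 3. The DM values each of the acts $2\cdot1_{\{1\}}$ and $2\cdot1_{\{2\}}$ at 1. MEU preferences are superadditive, so $I_{\mathcal W}(1_S+1_{S'})\ge2$. This means that $S\cap S'\in\mathcal W$.

Thus $\sigma$ is an oligarchy, and it has at least two members. Case 1 applies, with $S$ consisting of one oligarch. Each $Tp$ is concave because it is an MEU preference. ∎

### Step 5: The "If" Side

Let $U=I_{\mathcal W}(U_1,\dots,U_n)$. By (1), $U^E(f)\ge c$ holds exactly when $U((f-c)1_E)\ge0$, and the same is true for each $U_i$. Hence

$$U^E(f)\ge c\iff\{i:U_i((f-c)1_E)\ge0\}\in\mathcal W\iff\{i:U_i^E(f)\ge c\}\in\mathcal W.$$

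So $U^E=I_{\mathcal W}(U_1^E,\dots,U_n^E)$. This completes the proofs of Theorems 3.1 and 3.2. ∎

## Appendix B. Proofs for Section 4

Functions of a real variable act on vectors coordinatewise. Write $P_{\boldsymbol\mu}(f)=P(\boldsymbol\mu\cdot f)$. If $I$ is given by (2), then

$$I+I^d=P+P^d,\qquad I^d-I=\begin{cases}(2\alpha-1)(P^d-P)&\text{if }P\le P^d,\\(2\beta-1)(P^d-P)&\text{if }P\ge P^d.\end{cases}\tag{9}$$

The pairs $(I,I^d)$ and $(P,P^d)$ thus determine each other pointwise. Consequently, $U_{\boldsymbol\mu}=U_{\boldsymbol\nu}$ if and only if $P_{\boldsymbol\mu}=P_{\boldsymbol\nu}$.

### B.1 Proof of Theorem 4.3

Suppose first that the rule is updatable on collinear profiles. Define
$$m=\frac{I+I^d}2,\qquad s=\frac{I^d-I}2,\qquad M=(m,s).$$
For all real $\theta$ and $c$,

$$m(\theta a+c)=\theta m(a)+c,\qquad s(\theta a+c)=|\theta|\,s(a).\tag{10}$$

Let $\psi_\varepsilon(x)=x/(1-\varepsilon x)$.

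**Step 1: If $M(a)=M(b)$, then $M(\psi_\varepsilon a)=M(\psi_\varepsilon b)$ for all small $|\varepsilon|$.**

For $t\in[0,1]^n$, consider the collinear profile $\mu_i=(t_i/2,\,1-t_i,\,t_i/2)$. Each vector $\boldsymbol\mu\cdot f$ has the form $\theta t+c$, where $\theta$ and $c$ depend only on $f$. By (10), $U_{\boldsymbol\mu}$ depends only on $M(t)$.

The posterior probability of state 1 is $t_i/(2-t_i)$. Evaluating $U_{\boldsymbol\mu^E}$ at $\pm1_{\{1\}}$ therefore reveals $M(t/(2-t))$. By updatability, $M(t)$ determines $M(t/(2-t))$.

For small $|\varepsilon|$, take $t=\frac12+\frac32\varepsilon a$. Then $t/(2-t)=\frac13+\frac43\varepsilon\,\psi_\varepsilon a$. Doing the same with $b$ and using (10) proves the claim.

**Step 2: A differential equation.** Write $DF(a)$ for the derivative of $F(\psi_\varepsilon a)$ at $\varepsilon=0$. If $F$ is differentiable at $a$, this is $\sum_i a_i^2\,\partial_iF(a)$. I claim that there are constants $\kappa_+,\kappa_-\ge1$ such that, at every $a$,

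$$Dm=m^2+\kappa s^2,\qquad Ds=2ms,\tag{11}$$

where $\kappa=\kappa_+$ if $s(a)\ge0$ and $\kappa=\kappa_-$ otherwise.

If $s(a)=0$, apply Step 1 to $a$ and the constant vector $m(a)$. This gives (11).

Suppose the open set $\{s>0\}$ is nonempty. Since $I$ and $I^d$ are Lipschitz, Rademacher's theorem provides a point $b$ in this set where both are differentiable. By (10), I may assume $M(b)=(0,1)$. Then $M(-b)=M(b)$, so Step 1 gives
$$s(\psi_\varepsilon b)=s(\psi_\varepsilon(-b))=s(-\psi_{-\varepsilon}b)=s(\psi_{-\varepsilon}b).$$
Hence $Ds(b)=0$. Define $\kappa_+=Dm(b)$.

Now let $s(a)>0$, and put $a'=m(a)+s(a)b$. Then $M(a')=M(a)$, and the gradients of $m$ and $s$ at $a'$ equal those at $b$. Differentiating (10) gives, at $b$,
$$\sum_i\partial_im=1,\qquad\sum_ib_i\partial_im=0,\qquad\sum_i\partial_is=0,\qquad\sum_ib_i\partial_is=1.$$
Expanding $(a_i')^2=(m(a)+s(a)b_i)^2$ yields (11) at $a'$. Step 1 transfers it to $a$.

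Since $I=m-s$ is monotone and constant linear, $\lambda=\nabla I(b)$ is a probability vector. It satisfies $\sum_i\lambda_ib_i=I(b)=-1$ and $\sum_i\lambda_ib_i^2=DI(b)=\kappa_+$. Jensen's inequality gives $\kappa_+\ge1$.

The set $\{s<0\}$ is treated in the same way, with $M(b)=(0,-1)$ and $a'=m(a)+|s(a)|b$. If either set is empty, put the corresponding constant equal to 1.

**Step 3: The projective mean.** Define $P=m-\sqrt\kappa\,s$. This function is continuous and constant linear, and $P^d=m+\sqrt\kappa\,s$. Equation (2) holds with
$$\alpha=\tfrac12(1+\kappa_+^{-1/2}),\qquad\beta=\tfrac12(1+\kappa_-^{-1/2}).$$

Fix $a$, and let $J$ be the open interval $\{\varepsilon:\varepsilon a_i<1\text{ for all }i\}$. Since $\psi_\eta\circ\psi_\varepsilon=\psi_{\varepsilon+\eta}$, the function $\varepsilon\mapsto M(\psi_\varepsilon a)$ solves the system (11) on $J$. The equation for $s$ is linear in $s$, so the sign of $s$ is constant along this path.

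It follows that $y(\varepsilon)=P(\psi_\varepsilon a)$ solves $y'=y^2$ on all of $J$. Therefore

$$\varepsilon P(a)<1\quad\text{and}\quad P(\psi_\varepsilon a)=\psi_\varepsilon(P(a))\qquad\text{for all }\varepsilon\in J.\tag{12}$$

If $\max_i a_i=0$, then $J\supset[0,\infty)$, and (12) gives $P(a)\le0$. By translation, $P(a)\le\max_i a_i$ in general. The lower bound follows in the same way.

Finally, translate $a$ so that $0\in[\min_i a_i,\max_i a_i]$. An increasing fractional-linear map with no pole in this interval has the form $\varphi(0)+\varphi'(0)\psi_\varepsilon$ for some $\varepsilon\in J$. By (12), $P$ is a projective mean.

**Step 4: The "if" side.** Let $I$ be a Hurwicz mixture of a projective mean $P$. Then $P^d$ is also a projective mean.

Write a collinear profile as $\mu_i=r_{t_i}$, where $r_x=(1-x)p+xq$, the endpoints $p,q$ are among the reports, and $t\in[0,1]^n$. Put $x=P(t)$ and $y=P^d(t)$. The value $P_{\boldsymbol\mu}(f)$ is $r_x\cdot f$ when $(q-p)\cdot f\ge0$, and is $r_y\cdot f$ otherwise. Thus $P_{\boldsymbol\mu}=r_x\wedge r_y$ if $x\le y$, and $P_{\boldsymbol\mu}=r_x\vee r_y$ if $x\ge y$.

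For $z\in[0,1]$, Bayes' rule gives
$$r_z^E=(1-\varphi(z))p^E+\varphi(z)q^E,\qquad\varphi(z)=\frac{z\,q(E)}{(1-z)p(E)+z\,q(E)}.$$
Since $P(\varphi t)=\varphi(x)$ and $P^d(\varphi t)=\varphi(y)$, the functional $P_{\boldsymbol\mu^E}$ equals $r_x^E\wedge r_y^E$ in the first case and $r_x^E\vee r_y^E$ in the second. In both cases $P_{\boldsymbol\mu^E}=(P_{\boldsymbol\mu})^E$. By (9), $U_{\boldsymbol\mu}$ determines $U_{\boldsymbol\mu^E}$. ∎

### B.2 Proof of Theorem 4.4

Represent $I$ as in Theorem 4.3. The map $x\mapsto x/(2-x)$ fixes the vector $1_S$, and its only fixed points are 0 and 1. Hence $P(1_S)$ and $P^d(1_S)$ belong to $\{0,1\}$. Using $I(1_{S^c})=1-I^d(1_S)$, the four possibilities are:

| $(P(1_S),P^d(1_S))$ | $I(1_S)$ | $I(1_{S^c})$ |
|---|---|---|
| $(1,1)$ | $1$ | $0$ |
| $(0,0)$ | $0$ | $1$ |
| $(0,1)$ | $1-\alpha$ | $1-\alpha$ |
| $(1,0)$ | $\beta$ | $\beta$ |

On a profile with two camps, the DM puts weight $I(1_S)$ on $p$ when $p\cdot f\ge q\cdot f$. She puts weight $I(1_{S^c})$ on $q$ when the inequality is reversed. This proves part 1.

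Strong Pareto implies $I(1_S)<I(1_{S'})$ whenever $S\subsetneq S'$. To see this, let the experts in $S$, in $S'\setminus S$, and outside $S'$ be certain of states 1, 2, and 3 respectively, and compare $1_{\{1\}}$ with $1_{\{1,2\}}$.

In particular, $0<I(1_{\{i\}})<1$, so the table gives $I(1_{\{i\}})=I(1_{N\setminus\{i\}})$. If $n\ge3$, then
$$I(1_{\{1\}})<I(1_{N\setminus\{2\}})=I(1_{\{2\}})<I(1_{N\setminus\{1\}})=I(1_{\{1\}}),$$
a contradiction. ∎

### B.3 Proof of Theorem 4.2

If $P$ is a voting rule, Step 5 of Appendix A gives $P_{\boldsymbol\mu^E}=(P_{\boldsymbol\mu})^E$ on all profiles with $\mu_i(E)>0$ for every $i$. By (9), every Hurwicz mixture of $P$ is updatable.

Conversely, let $I$ be piecewise linear and updatable. The function $P$ constructed in Section B.1 is then piecewise linear. On an open set where $P(a)=w\cdot a$, differentiating (12) at $\varepsilon=0$ gives
$$\sum_iw_ia_i^2=(w\cdot a)^2.$$
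Hence $w_i=w_i^2$, and $w_iw_j=0$ for $i\ne j$. Since $\sum_iw_i=1$, the vector $w$ is a unit coordinate vector. By continuity, $P(a)\in\{a_1,\dots,a_n\}$ for every $a$.

The set of vectors with a given strict ordering of coordinates is connected. So $P$ equals one fixed coordinate on this set and on its closure.

Let $\mathcal W=\{S:I(1_S)>\frac12\}$. The function $I_{\mathcal W}$ also equals one fixed coordinate on each of these closed cones. By the table in Section B.2, it agrees with $P$ at every vector $1_S$. The vectors $1_S$ in a cone distinguish the coordinates, so $P=I_{\mathcal W}$. ∎

### B.4 Proof of Theorem 4.1

The listed rules are Hurwicz mixtures of oligarchies, so they are updatable by Theorem 4.2.

Conversely, let $S$ be the set of experts who receive positive weight from some $\lambda\in\Lambda$. For a nonempty $R\subsetneq S$, we have $I(1_R)<1$ and $I^d(1_R)>0$. Also $I\le I^d$. This leaves only the third row of the table in Section B.2, so $I(1_R)=1-\alpha$.

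If $|S|=1$, the rule is a dictatorship. If $|S|=2$, it is $\alpha\min+(1-\alpha)\max$ over $S$, which is an oligarchy when $\alpha=1$.

If $|S|\ge3$, take distinct $i,j\in S$. Superadditivity gives
$$1-\alpha=I(1_{\{i,j\}})\ge I(1_{\{i\}})+I(1_{\{j\}})=2(1-\alpha),$$
so $\alpha=1$. Then $I(1_{S\setminus\{i\}})=0$ for each $i\in S$, which means that $\Lambda$ contains the point mass at $i$. Hence $\Lambda=\Delta S$, and the rule is an oligarchy. ∎

### B.5 Proof of Proposition 4.1

When $a_1<a_2<a_3$, the number $P(a)$ in (3) is the unique point of $(a_1,a_2)$ with

$$\frac{(a_2-P(a))(a_3-a_1)}{(a_3-P(a))(a_2-a_1)}=\frac13.$$

Elsewhere $P(a)=\min\{a_2,a_3\}$. The maps in Definition 4.2 preserve order and cross-ratios, so $P$ is a projective mean. Since $P\le P^d$, the functional $I$ is a Hurwicz mixture of $P$ with $\alpha=\frac23$.

Next, I check that $I$ is monotone. The partial derivatives of $\zeta$ satisfy
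$$\zeta_u=\frac{3v^2}{(2u+3v)^2}\in[0,\tfrac13],\qquad\zeta_v=\frac{2u^2}{(2u+3v)^2}\in[0,\tfrac12].$$

- On $a_1<a_2<a_3$, the gradient of $3I$ is $(2\zeta_u,\ 2-2\zeta_u+2\zeta_v,\ 1-2\zeta_v)$.
- On $a_3<a_2<a_1$, it is $(\zeta_u,\ 1-\zeta_u+\zeta_v,\ 2-\zeta_v)$, with $\zeta$ evaluated at $(a_1-a_2,a_2-a_3)$.
- Elsewhere, $3I=2\min\{a_2,a_3\}+\max\{a_2,a_3\}$.

Thus $I$ is Lipschitz with nonnegative partial derivatives almost everywhere, so it is monotone. It is not piecewise linear, because $\zeta_{uu}<0$ for $u,v>0$.

It remains to prove updatability. Suppose $U_{\boldsymbol\mu}=U_{\boldsymbol\nu}$, so that $P_{\boldsymbol\mu}=P_{\boldsymbol\nu}$. If both profiles are collinear, Theorem 4.3 applies. Suppose then that $\boldsymbol\mu$ is not collinear, so that $f\mapsto\boldsymbol\mu\cdot f$ maps onto $\mathbb R^3$.

The functional $P_{\boldsymbol\mu}$ is nonlinear on every nonempty open subset of
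$$O=\{f:\mu_1\cdot f<\mu_2\cdot f<\mu_3\cdot f\}.$$
Collinear profiles give piecewise linear functionals by Step 4 of Section B.1, so $\boldsymbol\nu$ is not collinear either.

Exactly two linear functionals agree with $P_{\boldsymbol\mu}$ on some nonempty open set, namely $\mu_2$ and $\mu_3$. Only $\mu_3$ does so on a half-space. The same description applies to $\boldsymbol\nu$, so $\nu_2=\mu_2$ and $\nu_3=\mu_3$.

Finally, $\zeta(u,v)$ is strictly increasing in $u$ when $v>0$. Comparing $P_{\boldsymbol\mu}$ and $P_{\boldsymbol\nu}$ on $O$ therefore gives $\nu_1\cdot f=\mu_1\cdot f$ for all $f\in O$. Hence $\boldsymbol\nu=\boldsymbol\mu$, and $U_{\boldsymbol\mu^E}=U_{\boldsymbol\nu^E}$. ∎
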